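\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,am	ssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\frm{\mathfrak{m}}
\def\frb{\mathfrak{b}}
\def\ta{\widetilde{\alpha}}
\def\tV{\widetilde{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Minimal exponents of smooth sections and gaps in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ have an isolated singularity at $P$, with spectrum $\alpha_1\leq\alpha_2\leq\cdots$. We show that restricting $f$ to any smooth subvariety of codimension $r$ through $P$ lowers the minimal exponent by at least $\sum_{i=1}^r\min\{\alpha_{i+1}-\alpha_1,\frac12\}$. Each summand is at least $\frac{1}{\theta_P(f)+1}$, and can be larger by an arbitrary factor. The case $r=1$ therefore strengthens the inequality conjectured by Teissier and proved by Dirks and Musta\c{t}\u{a}. The bound is sharp in every codimension, and it follows from an inequality valid for arbitrary singularities. We also show that the largest polar quotient $\theta_P(f)$ can be replaced in Teissier's inequality by a polar quotient selected by the first spectral gap. The proofs combine the behavior of Hodge ideals under Galois covers with Archimedean zeta functions in several variables.
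\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $X$ is a smooth complex algebraic variety of dimension $n\geq2$, and $P$ is a singular point of the hypersurface defined by a nonzero $f\in\cO_X(X)$. We study how much the minimal exponent $\ta_P(f)$ drops when $f$ is restricted to a smooth subvariety through $P$. By convention, the zero function has minimal exponent $0$.

Suppose that the singularity is isolated. Teissier's invariant $\theta_P(f)$ is the maximum of $\ord(J_f)/\ord(\frm_P)$ over the nonconstant holomorphic arcs through $P$, where $J_f$ is the Jacobian ideal and $\frm_P$ is the ideal of $P$. Dirks and Musta\c{t}\u{a} \cite{DM} proved that for every smooth hypersurface $H$ through $P$,
\begin{equation}\label{eq_DM}
\ta_P(f)\geq\ta_P(f|_H)+\frac{1}{\theta_P(f)+1}.
\end{equation}
This settled a conjecture of Teissier \cite{Te2}. Earlier, Loeser \cite{Lo1} had obtained it with $\theta_P(f)$ rounded up, and Elduque and Musta\c{t}\u{a} \cite{EM} had treated log canonical thresholds. Related bounds are discussed in \cite{Kim} and \cite{Mu}.

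The correction term in (\ref{eq_DM}) is governed by the worst arc for the gradient, which may have no influence on the minimal exponent. We replace it by a term read off from the spectrum $\alpha_1<\alpha_2\leq\cdots\leq\alpha_\mu$ of $f$ at $P$. Here $\mu$ is the Milnor number and $\alpha_1=\ta_P(f)$. Put
$$\eps_i(f)=\min\{\alpha_{i+1}-\alpha_1,\tfrac12\},\qquad\text{where }\alpha_j=\infty\text{ for }j>\mu.$$

\begin{thm}\label{thm_main}
If $f$ has an isolated singularity at $P$, then for every smooth subvariety $L$ through $P$, of codimension $r$,
$$\ta_P(f)\geq\ta_P(f|_L)+\eps_1(f)+\cdots+\eps_r(f).$$
\end{thm}

For every $r$, equality holds when $P$ is an ordinary multiple point and $L$ is general. The correction term is constant in $\mu$-constant families, since the spectrum is.

The next result compares this bound with (\ref{eq_DM}). For general coordinates $x_1,\ldots,x_n$ centered at $P$, the \emph{polar quotients} of $f$ are the numbers $\ord(\partial_1f)/\ord(x_1)$ computed on the branches of the polar curve $\partial_2f=\cdots=\partial_nf=0$. The largest of them is $\theta_P(f)$; see \cite{Te1}.

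\begin{thm}\label{thm_polar}
Suppose that $f$ has an isolated singularity at $P$.
\begin{enumerate}
\item[i)] We have $\eps_1(f)\geq\frac{1}{\theta_P(f)+1}$.
\item[ii)] There is a polar quotient $\vartheta$ with $\frac{1}{\vartheta+1}\geq\eps_1(f)$. If $\vartheta$ is the largest such polar quotient, then every smooth hypersurface $H$ through $P$ satisfies
$$\ta_P(f)\geq\ta_P(f|_H)+\frac{1}{\vartheta+1}.$$
\end{enumerate}
\end{thm}

Thus Theorem~\ref{thm_main} always implies (\ref{eq_DM}), and the gain is unbounded. For $f=x^6+x^2y^4+y^M$ with $M>6$, the correction term in (\ref{eq_DM}) is $1/M$. On the other hand, $\eps_1(f)=1/6$, which is the exact drop for a general line.

Taking $L=\{P\}$ gives a constraint on the spectrum alone. It resembles the inequalities of Payne, P\'olya, and Weinberger \cite{PPW} for the low eigenvalues of the Laplacian.

\begin{cor}\label{cor_main}
If $f$ has an isolated singularity at $P$, then $\eps_1(f)+\cdots+\eps_n(f)\leq\alpha_1$. If $\mu\geq2$, then for every smooth hypersurface $H$ through $P$,
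$$\alpha_2\leq\tfrac{n+1}{n}\,\alpha_1\qquad\text{and}\qquad \ta_P(f|_H)\leq2\alpha_1-\alpha_2.$$
\end{cor}

We deduce Theorem~\ref{thm_main} from a statement with no hypothesis on the singular locus. It uses Saito's microlocal $V$-filtration $\tV^\gamma(f)\subseteq\cO_{X,P}$, recalled in Section~2.

\begin{thm}\label{thm_general}
Let $x_1,\ldots,x_r$ be part of a system of coordinates centered at $P$, with zero locus $L$. If $\eps_1,\ldots,\eps_r\in[0,\frac12]\cap\Q$ are such that $x_i\in\tV^{\ta_P(f)+\eps_i}(f)$ for all $i$, then
$$\ta_P(f)\geq\ta_P(f|_L)+\eps_1+\cdots+\eps_r.$$
\end{thm}

Nondegenerate quadrics show that $\frac12$ cannot be increased. For $r=n$, equality is attained by every weighted homogeneous isolated singularity, including those for which iterating (\ref{eq_DM}) gives a strict inequality (Example~\ref{eg_wh}). Theorem~\ref{thm_main} is nevertheless not an exact formula, and we do not classify its cases of equality. Nor do we prove the analogue of the Demailly--Pham inequality \cite{DP}, in which each $\theta$ in the iterated form of (\ref{eq_DM}) would be replaced by the mean of the polar quotients.

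The proofs in \cite{Lo1}, \cite{EM}, and \cite{DM} degenerate $f$ to a Thom--Sebastiani sum. Our argument has a different starting point. When $\ta_P(f)+\eps_i\leq1$ for all $i$, Theorem~\ref{thm_general} concerns multiplier ideals. It then follows by applying inversion of adjunction to a divisor that computes the log canonical threshold. Refined restriction formulas of this kind for plurisubharmonic functions are due to Guan and Zhou \cite{GZ}; see also \cite{Ph}. In general, no divisor computing the minimal exponent is known to exist (see \cite{CM}). We use instead the poles of
$$\frac{1}{\Gamma(1-z)}\int_X|f|^{-2z}|x_1|^{2s_1}\cdots|x_r|^{2s_r}\varphi.$$

At $s=0$, the first pole is $\ta_P(f)$, by results of Loeser \cite{Lo2} and of Davis, L\H{o}rincz, and Yang \cite{DLY}. At rational $s$, the integral comes from a cyclic cover, a device taken from \cite{EM}. We control it there by the theorem of \cite{DM} on Hodge ideals under Galois covers. A shift of contours in the variables $s_i$ then gives Theorem~\ref{thm_general}. For Theorem~\ref{thm_polar} we also need the slopes of the polar lines. Their relation to discriminants goes back to Loeser \cite{Lo3}, and we use Maisonobe's description \cite{Mai}.

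Section~2 collects the results that we quote. Section~3 treats cyclic covers, and Section~4 turns the outcome into domains of holomorphy for zeta functions. Theorems~\ref{thm_general} and~\ref{thm_main} are proved in Section~5. The last section contains the proof of Theorem~\ref{thm_polar} and examples.

\section{Microlocal ideals and zeta functions}

We follow the conventions of \cite[Section~2]{DM}. Let $B_f=\bigoplus_{j\geq0}\cO_X\partial_t^j\delta$, on which $t$ and a derivation $D$ of $\cO_X$ act by
$$t\cdot h\partial_t^j\delta=fh\partial_t^j\delta-jh\partial_t^{j-1}\delta,\qquad
D\cdot h\partial_t^j\delta=D(h)\partial_t^j\delta-hD(f)\partial_t^{j+1}\delta.$$
Each term $V^\beta B_f$ of the Kashiwara--Malgrange filtration is stable under $\cD_X$, $t$, and $\partial_tt$. We work with stalks at $P$.

We always write a positive rational number as $\gamma=p+\beta$, with $p\in\Z_{\geq0}$ and $\beta\in(0,1]$. The ideal $\tV^\gamma(f)$ consists of the coefficients $h_p$ of the elements $\sum_{j\leq p}h_j\partial_t^j\delta$ of $V^\beta B_f$. These ideals decrease with $\gamma$. The following facts are in \cite[Sections~2 and~4]{DM}, where they are derived from \cite{Sa}, \cite{MP2}, and the other works cited there.

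\begin{enumerate}
\item[(V1)] We have $\tV^\gamma(f)=\cO_{X,P}$ if and only if $\gamma\leq\ta_P(f)$. For $\gamma\leq1$, the ideal $\tV^\gamma(f)$ is the multiplier ideal of $f^{\gamma-\eta}$, where $0<\eta\ll1$.
\item[(V2)] If $f$ is reduced, its Hodge ideals satisfy $I_p(f^\beta)+(f)=\tV^\gamma(f)+(f)$. If moreover $\gamma\leq\ta_P(f)+1$, then $I_p(f^\beta)=\tV^\gamma(f)\supseteq(f)+J_f$.
\item[(V3)] If the singularity is isolated and $\gamma\leq\ta_P(f)+1$, then $\tV^\gamma(f)$ has colength $\#\{j\mid\alpha_j<\gamma\}$.
\end{enumerate}

We use three properties from \cite[Theorem~E and Proposition~6.6]{MP2}. The minimal exponent does not increase under restriction to a smooth subvariety. It is lower semicontinuous along a section of a smooth family. It changes by at most $n/N$ when an element of $\frm_P^N$ is added to $f$.

The next lemma is standard; compare \cite[Section~2]{CM}.

\begin{lem}\label{lem_lower}
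Let $w,a_0,\ldots,a_p\in\cO_{X,P}$, with $a_p$ invertible. If $w\sum_{j\leq p}a_j\partial_t^j\delta\in V^\beta B_f$, then $w\partial_t^j\delta\in V^\beta B_f$ for all $j\leq p$.
\end{lem}

\begin{proof}
Applying $(t-f)^{p-j}$ gives an element of $V^\beta B_f$ of the same form, of order $j$ and with invertible leading coefficient. The assertion follows by induction on $j$.
\end{proof}

A \emph{test form} is a smooth form of top degree with compact support. For such a form $\varphi$, put
$$Z_f(z;\varphi)=\frac{1}{\Gamma(1-z)}\int_X|f|^{-2z}\varphi\qquad(\re z<0).$$
This extends meromorphically to $\C$, with real poles. It is entire if $f$ has no critical point on the support of $\varphi$.

\begin{thm}[\cite{DLY}]\label{thm_DLY}
Suppose that $P$ is the only critical point of $f$, and let $h\in\cO_X(X)$.
\begin{enumerate}
\item[i)] The smallest pole of the functions $Z_f(z;\varphi)$, as $\varphi$ varies, is $\ta_P(f)$.
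\item[ii)] If $\gamma\leq\ta_P(f)+1$ and $h\notin\tV^\gamma(f)$, then some $Z_f(z;|h|^2\varphi)$ has a pole smaller than $\gamma$.
\item[iii)] If $h\partial_t^p\delta\in V^\beta B_f$, then every $Z_f(z;h\varphi)$ is holomorphic for $\re z<p+\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two assertions are \cite[Theorems~1.1 and~1.6]{DLY}. For iii), we may assume that $\varphi$ is supported near $P$. Under Malgrange's embedding $B_f\subseteq\cO_X[1/f,\lambda]f^\lambda$, the element $h\partial_t^p\delta$ becomes $\pm\lambda(\lambda-1)\cdots(\lambda-p+1)hf^{\lambda-p}$. By \cite[Theorem~1.8]{DLY}, the product of an element of $V^\beta$ with the conjugate of any element of $\cO_X[1/f,\lambda]f^\lambda$ gives a distribution holomorphic for $\re\lambda>-\beta$. Here conjugation fixes $\lambda$.

Take $f^{\lambda-p}$ as the second element, and put $z=p-\lambda$. Then
$$(1-z)\cdots(p-z)\int_X|f|^{-2z}h\varphi$$
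is holomorphic for $\re z<p+\beta$. Multiplying by the entire function $1/\Gamma(p+1-z)$ gives $Z_f(z;h\varphi)$.
\end{proof}

\section{The $V$-filtration on cyclic covers}

In this section and the next, $X$ is affine, with algebraic coordinates $x_1,\ldots,x_n$ centered at $P$. We write $\alpha=\ta_P(f)$. For $I\subseteq\{1,\ldots,n\}$, let $L_I$ be defined by the $x_j$ with $j\in I$, and put
$$J_I=(x_j\partial_jf\mid j\in I)+(\partial_kf\mid k\notin I).$$
The zero locus of $J_I$ is the union of the critical loci of the functions $f|_{L_{I'}}$, for $I'\subseteq I$. We call $I$ \emph{admissible} if this locus is $\{P\}$. Subsets of an admissible set are admissible.

Fix a nonempty admissible $I$ and an integer $m\geq2$. Let $\pi\colon X_m\to X$ be obtained by adjoining roots $u_j^m=x_j$ for $j\in I$. Then $X_m$ is a smooth variety, $\pi$ is Galois, and there is a single point $Q$ over $P$. The ramification divisor is defined by $w=\prod_{j\in I}u_j^{m-1}$. By admissibility, $Q$ is the only critical point of $g=f\circ\pi$. In particular, $f$ and $g$ are reduced. Restricting $g$ to the locus where all the $u_j$ vanish gives
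\begin{equation}\label{eq_cover}
\ta_Q(g)\geq\ta_P(f|_{L_I}).
\end{equation}

We regard $\cO_{X,P}$ as a subring of $\cO_{X_m,Q}$. By \cite[Theorem~3.6]{DM}, the Hodge filtration on $\cO_X[1/f]f^{-\beta}$ satisfies $F_p=F_1\cD_X\cdot F_{p-1}+F'_p$. Here $F'_p$ consists of the elements whose pull-back, multiplied by $w$, lies in the $p$th Hodge piece for $g^{-\beta}$. Since $F_{p-1}\subseteq\cO_Xf^{-p+1-\beta}$, this gives
\begin{equation}\label{eq_Galois}
I_p(f^\beta)\subseteq(f)+J_f+\{h\in\cO_{X,P}\mid wh\in I_p(g^\beta)\}.
\end{equation}

Membership in $I_p(g^\beta)$ controls only the leading coefficient of an element of $V^\beta B_g$. To apply Theorem~\ref{thm_DLY}iii), we need to remove the lower order terms. For $\gamma=p+\beta$, put
$$\frb_m^\gamma=\{h\in\cO_{X,P}\mid wh\,\partial_t^p\delta\in V^\beta B_g\}.$$

\begin{prop}\label{prop_cover}
The following hold.
\begin{enumerate}
\item[i)] If $p+\beta\leq\alpha$, then $w\partial_t^j\delta\in V^\beta B_g$ for all $j\leq p$. In particular, $1\in\frb_m^\alpha$.
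\item[ii)] We have $(f)+J_I\subseteq\frb_m^{\alpha+1}$.
\item[iii)] If $\gamma\leq\alpha+1$, then $\tV^\gamma(f)\subseteq\frb_m^\gamma+(f)+J_f$.
\item[iv)] If $I=\{1\}$ and $\alpha'=\ta_P(f|_{L_I})$, then $\partial_1f\in\frb_m^{\alpha'+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $h\in\cO_{X,P}$ satisfies $wh\in I_p(g^\beta)$. By (V2), some $\sum_{j\leq p}v_j\partial_t^j\delta\in V^\beta B_g$ has $v_p\equiv wh$ modulo $g$. The Galois group fixes $g$, so it preserves $V^\beta B_g$. The eigenspace of $\cO_{X_m,Q}$ containing $w$ is $w\cO_{X,P}$. Projecting onto this eigenspace, we find $a_0,\ldots,a_p\in\cO_{X,P}$ with
\begin{equation}\label{eq_eigen}
w\sum_{j\leq p}a_j\partial_t^j\delta\in V^\beta B_g\qquad\text{and}\qquad a_p\equiv h\pmod f.
\end{equation}

If $p+\beta\leq\alpha$, then $I_p(f^\beta)=\cO_{X,P}$. Since $(f)+J_f\subseteq\frm_P$, the inclusion (\ref{eq_Galois}) allows us to take $h$ invertible. Then $a_p$ is invertible, and Lemma~\ref{lem_lower} gives i).

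For ii), write $\alpha=p+\beta$, so that $w\partial_t^p\delta\in V^\beta B_g$. Apply to this element the operators $\partial_tt$, $u_j\partial_{u_j}$ for $j\in I$, and $\partial_{x_k}$ for $k\notin I$. Modulo scalar multiples of $w\partial_t^p\delta$, the results are
$$wf\,\partial_t^{p+1}\delta,\qquad -mw\,x_j(\partial_jf)\,\partial_t^{p+1}\delta,\qquad -w(\partial_kf)\,\partial_t^{p+1}\delta.$$
This proves ii).

For iii), write $\gamma=p+\beta$. By (V2) and (\ref{eq_Galois}), it suffices to treat an element $h$ as in (\ref{eq_eigen}). Since $p-1+\beta\leq\alpha$, the terms with $j<p$ in (\ref{eq_eigen}) lie in $V^\beta B_g$ by i). Hence $a_p\in\frb_m^\gamma$, and $h\in\frb_m^\gamma+(f)$.

For iv), write $\alpha'=p+\beta$. By (\ref{eq_cover}), (V1), and Lemma~\ref{lem_lower}, we have $\partial_t^p\delta\in V^\beta B_g$. Applying $\partial_{u_1}$ gives $-mw(\partial_1f)\partial_t^{p+1}\delta\in V^\beta B_g$.
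\end{proof}

\section{Zeta functions in several variables}

For $s\in\C^I$, inequalities involving $\re s$ are understood componentwise. Define
$$Z_I(z,s;\varphi)=\frac{1}{\Gamma(1-z)}\int_X|f|^{-2z}\prod_{j\in I}|x_j|^{2s_j}\,\varphi.$$
This is holomorphic for $\re z<0$ and $\re s>-1$. Setting $s_j=0$ gives $Z_{I\smallsetminus\{j\}}$, and $Z_\emptyset=Z_f$.

\begin{lem}\label{lem_mero}
The function $Z_I(\,\cdot\,;\varphi)$ extends meromorphically to $\C\times\C^I$. Its polar locus is a locally finite union of hyperplanes with real equations. If it is holomorphic on the tube $\{\re(z,s)\in B\}$, with $B$ open, then for every compact $K\subseteq B$ there is $C>0$ such that
$$|Z_I(z,s;\varphi)|\leq Ce^{C|{\rm Im}(z,s)|}\qquad\text{whenever }\re(z,s)\in K.$$
\end{lem}

\begin{proof}
Take a log resolution of $f\prod_{j\in I}x_j$ and a partition of unity. The integral becomes a finite sum of integrals
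$$\int\prod_k|y_k|^{2\ell_k(z,s)}e^{\Lambda(y;z,s)}\psi.$$
Here $\psi$ is a test form, the $\ell_k$ are affine-linear with integer coefficients, and $\Lambda$ is linear in $(z,s)$ with smooth real coefficients. Integrate by parts repeatedly, using $\partial_y\partial_{\bar y}|y|^{2\ell+2}=(\ell+1)^2|y|^{2\ell}$. On any tube with bounded base, this produces a product $q$ of real affine-linear forms such that $q$ times the integral is holomorphic, of polynomial growth. This proves the first two assertions.

Since $1/\Gamma$ grows at most exponentially in vertical strips, $qZ_I$ satisfies the required bound. We divide by the factors of $q$ one at a time. Near the zero set of a factor, the bound is preserved by the maximum principle on transversal discs of a fixed small radius.
\end{proof}

\begin{lem}\label{lem_rational}
Let $c\in\{-1,0\}$. Suppose that for every $s\in\Q^I$ with $s>c$, the function $z\mapsto Z_I(z,s;\varphi)$ is holomorphic for $\re z<\gamma$. Then $Z_I(\,\cdot\,;\varphi)$ is holomorphic on $\Omega=\{\re z<\gamma,\ \re s>c\}$.
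\end{lem}

\begin{proof}
Suppose that a polar hyperplane meets $\Omega$. There are no poles with $\re z<0$ and $\re s>-1$, so its equation involves $z$. Write it as $z=\ell(s)$. Taking real parts, we see that $U=\{s\in\R^I\mid s>c,\ \ell(s)<\gamma\}$ is a nonempty open set.

Consider those $s$ for which $(\ell(s),s)$ lies on another polar hyperplane, or for which the leading Laurent coefficient along $z=\ell(s)$ vanishes. Locally they lie in a proper analytic subset of $\C^I$. Some rational point of $U$ avoids this subset. For that $s$ there is a pole at $z=\ell(s)<\gamma$, a contradiction.
\end{proof}

Fix a nonempty admissible $I$. Let $\cA_I^\gamma$ be the set of $h\in\cO_X(X)$ such that $Z_I(z,s;h\varphi)$ is holomorphic on $\{\re z<\gamma,\ \re s>0\}$ for every test form $\varphi$. These sets are ideals, and they decrease with $\gamma$.

\begin{prop}\label{prop_tubes}
The following hold.
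\begin{enumerate}
\item[i)] Every $Z_I(\,\cdot\,;\varphi)$ is holomorphic on $\{\re z<\ta_P(f|_{L_I}),\ \re s>-1\}$.
\item[ii)] We have $1\in\cA_I^\alpha$ and $J_I\subseteq\cA_I^{\alpha+1}$.
\item[iii)] If $\gamma\leq\alpha+1$ and the germ of $h\in\cO_X(X)$ lies in $\tV^\gamma(f)$, then $h\in\cA_I^\gamma+(\partial_jf\mid j\in I)$.
\item[iv)] If $I=\{1\}$ and $\alpha'=\ta_P(f|_{L_I})$, then $J_f\subseteq\cA_I^{\alpha'+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\pi^*\varphi=|w|^2\psi$, where $\psi$ is a test form on $X_m$. If $k\in\Z^I$ and $k/m>-1$, then $wu^k$ is a regular function, and
\begin{equation}\label{eq_change}
Z_I(z,k/m;h\varphi)=m^{-|I|}Z_g\big(z;h|wu^k|^2\psi\big).
\end{equation}
Assertion i) follows from this formula, (\ref{eq_cover}), Theorem~\ref{thm_DLY}i), and Lemma~\ref{lem_rational}.

Let $\cA^\gamma(m)$ be the ideal of those $h\in\cO_X(X)$ for which (\ref{eq_change}) is holomorphic on $\re z<\gamma$, for all $\varphi$ and all $k\in\Z_{>0}^I$. For such $k$, the form $h|wu^k|^2\psi$ is $wh$ times a test form. By Theorem~\ref{thm_DLY}iii), the ideal $\cA^\gamma(m)$ therefore contains every $h$ whose germ lies in $\frb_m^\gamma$. By Lemma~\ref{lem_rational},
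$$\cA_I^\gamma=\bigcap_{m\geq2}\cA^\gamma(m).$$
Now ii) and iv) follow from Proposition~\ref{prop_cover}, using $\alpha'\leq\alpha$ for iv).

For iii), note that every $\cA^\gamma(m)$ contains $(f)+J_I$. The algebra $\cO_X(X)/J_I$ is local and finite-dimensional. Hence the decreasing sequence $\cA^\gamma(2!)\supseteq\cA^\gamma(3!)\supseteq\cdots$ stabilizes, and $\cA_I^\gamma=\cA^\gamma(m)$ for some $m$.

Proposition~\ref{prop_cover}iii), for this $m$, gives $a\in\cO_X(X)$ with $a(P)\neq0$ and $ah\in\cA_I^\gamma+J_f$. Since $a$ is invertible modulo $J_I$, we get $h\in\cA_I^\gamma+J_f$. Finally, the $\partial_kf$ with $k\notin I$ already lie in $\cA_I^\gamma$.
\end{proof}

\section{Proof of the restriction inequality}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Put $\alpha=\ta_P(f)$ and $R=\{1,\ldots,r\}$. Discarding an $x_i$ with $\eps_i=0$ does not decrease $\ta_P(f|_L)$, so we may assume that all $\eps_i$ are positive. After shrinking $X$, we may assume that it is affine, with coordinates $x_1,\ldots,x_n$ whose only common zero is $P$. In the first two steps we suppose that $R$ is admissible.

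\smallskip
\noindent{\bf Step 1.} We express $Z_f$ through contour integrals. Choose real numbers $b_i$ with $0<b_i<\eps_i$, and fix a test form $\varphi$. For $I\subseteq R$, a function $\Phi(z,s)$ on $\C\times\C^I$, and $c\in\R^I$ with nonzero entries, put
$$T_I^c\Phi(z)=\frac{1}{(2\pi\sqrt{-1})^{|I|}}\int_{\re s=c}\Phi(z+b\cdot s,s)\prod_{j\in I}\frac{\exp(s_j^2)\,ds_j}{s_j}.$$
Here $b\cdot s=\sum_{j\in I}b_js_j$, and the lines are oriented upwards.

We apply this only to translates in $s$ of functions $Z_I(\,\cdot\,;\psi)$. The Gaussian factors dominate the growth allowed by Lemma~\ref{lem_mero}. Contours can therefore be shifted within any tube of holomorphy. Moreover, if $\Phi$ is holomorphic on $\{\re z<\gamma,\ \re s>c_0\}$ and $c>c_0$, then
\begin{equation}\label{eq_halfplane}
T_I^c\Phi\ \text{ is holomorphic for }\ \re z<\gamma-b\cdot c.
\end{equation}

For $\re z\ll0$, let $M_I=T_I^cZ_I(\,\cdot\,;\varphi)$ with $c>0$, and let $M^-=T_R^cZ_R(\,\cdot\,;\varphi)$ with $-1<c<0$. These do not depend on the choice of $c$. Moving the $j$th contour across $s_j=0$ picks up the value at $s_j=0$. Doing this for all $j$ gives
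\begin{equation}\label{eq_residue}
M^-=(-1)^rZ_f(\,\cdot\,;\varphi)+\sum_{\emptyset\neq I\subseteq R}(-1)^{r-|I|}M_I.
\end{equation}
Let all entries of $c$ tend to $-1$. By Proposition~\ref{prop_tubes}i) and (\ref{eq_halfplane}), the function $M^-$ extends holomorphically to
\begin{equation}\label{eq_minus}
\re z<\ta_P(f|_L)+b_1+\cdots+b_r.
\end{equation}

\smallskip
\noindent{\bf Step 2.} We show that for $I\neq\emptyset$, the function $M_I$ extends holomorphically to a left half-plane containing $\alpha$. Choose $i\in I$. By Proposition~\ref{prop_tubes}iii), we can write
$$x_i=h+\sum_{j\in I}a_j\partial_jf,\qquad h\in\cA_I^{\alpha+\eps_i},\quad a_j\in\cO_X(X).$$
Let $(e_j)$ be the standard basis of $\R^I$. Since $|x_i|^{2s_i}=|x_i|^{2(s_i-1)}x_i\bar x_i$, we have $Z_I(\,\cdot\,;\varphi)=\Phi_0+\sum_{j\in I}\Phi_j$, where
$$\Phi_0(z,s)=Z_I(z,s-e_i;h\bar x_i\varphi),\qquad
\Phi_j(z,s)=Z_I\big(z,s-e_i;(\partial_jf)a_j\bar x_i\varphi\big).$$
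Each summand is holomorphic on $\{\re z<0,\ \re s>0\}$. For $\re z\ll0$, we may thus compute $M_I$ using a different positive contour for each summand.

The function $\Phi_0$ is holomorphic on $\{\re z<\alpha+\eps_i,\ \re s>e_i\}$. Letting $c$ decrease to $e_i$ in (\ref{eq_halfplane}), we see that its contribution extends to $\re z<\alpha+\eps_i-b_i$.

For the other summands, we shift once more:
$$\Phi_j(z,s)=Z_I\big(z,s-e_i-e_j;(x_j\partial_jf)\,a_j\bar x_i\bar x_j\varphi\big).$$
Since $x_j\partial_jf\in\cA_I^{\alpha+1}$, this is holomorphic on $\{\re z<\alpha+1,\ \re s>e_i+e_j\}$. Its contribution therefore extends to $\re z<\alpha+1-b_i-b_j$. Both bounds exceed $\alpha$, because $b_i<\eps_i$ and $b_i,b_j<\frac12$. This proves the claim.

Suppose now that the right-hand side of (\ref{eq_minus}) exceeds $\alpha$. Then (\ref{eq_residue}) shows that no $Z_f(z;\varphi)$ has a pole at $\alpha$, contradicting Theorem~\ref{thm_DLY}i). Letting each $b_i$ tend to $\eps_i$ proves the theorem when $R$ is admissible.

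\smallskip
\noindent{\bf Step 3.} Suppose only that the singularity is isolated. Choose $N\geq2$ with $\frm_P^N\subseteq J_f$ at $P$. For $i\in R$, put
$$x_i'=x_i+\sum_{k=1}^na_{ik}x_k^N,$$
with general $a_{ik}\in\C$. By (V2), we still have $x_i'\in\tV^{\alpha+\eps_i}(f)$. If $L'$ is the zero locus of the $x_i'$, then $\ta_P(f|_{L'})\geq\ta_P(f|_L)$. This follows from semicontinuity when $f|_L\neq0$, and is trivial otherwise.

The linear systems used here have no base point other than $P$. By Bertini's theorem, $fx_1'\cdots x_r'$ defines a simple normal crossing divisor in a punctured neighborhood of $P$. Thus the restriction of $f$ to any intersection of the divisors $x_i'=0$ has an isolated critical point at $P$. After shrinking $X$, the set $R$ is admissible for the new coordinates, and Step~2 applies.

\smallskip
\noindent{\bf Step 4.} In the general case, choose $N$ with $n/N<\min_i\eps_i$. Let $q$ be a general linear combination of $x_1^N,\ldots,x_n^N$. Consider $F=f+cq$ on $X\times\A^1$, with fibers $f_c$. For general $c$, the function $f_c$ has an isolated singularity at $P$ by Bertini's theorem, and
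$$\alpha\leq\ta_P(f_c)\leq\alpha+n/N.$$

We claim that $x_i$ extends to a regular function $h_i$ near $(P,0)$ whose restriction $h_{i,c}$ lies in $\tV^{\alpha+\eps_i}(f_c)$ for general $c$. Suppose first that $f$ is reduced at $P$, and write $\alpha+\eps_i=p+\beta$. The Restriction Theorem \cite[Theorem~A(vi)]{MP1} gives
$$I_p(f^\beta)\subseteq I_p(F^\beta)\cdot\cO_{X\times\{0\}},\qquad
I_p(f_c^\beta)=I_p(F^\beta)\cdot\cO_{X\times\{c\}}\ \text{ for general }c.$$
The claim then follows from (V2). If $f$ is not reduced at $P$, then $\alpha\leq\frac12$, so $\alpha+\eps_i\leq1$. We then use (V1) and the same restriction statements for multiplier ideals \cite[Section~9.5]{Laz}.

Since $\alpha+\eps_i>\ta_P(f_c)$, we have $h_i(P,c)=0$ for general $c$, hence for all $c$. Near $(P,0)$, the $h_i$ therefore define a smooth family of subvarieties $L_c$ through $P$, with $L_0=L$. As before, $\ta_P(f_c|_{L_c})\geq\ta_P(f|_L)$ for general $c$. Apply Step~3 to $f_c$, the functions $h_{i,c}$, and the numbers $\eps_i-n/N$. We obtain
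$$\alpha+\frac nN\geq\ta_P(f|_L)+\sum_{i=1}^r\eps_i-\frac{rn}{N}.$$
Letting $N$ tend to infinity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\mathfrak a\subseteq\cO_{X,P}$ be the ideal of $L$, and put $W_i=\tV^{\alpha_1+\eps_i(f)}(f)$. By (V3), the ideal $W_i$ is contained in $\frm_P$, with codimension at most $i-1$. Hence the image of $\mathfrak a\cap W_i$ in the $r$-dimensional space $\mathfrak a/\frm_P\mathfrak a$ has dimension at least $r-i+1$.

We can thus choose $x_r,x_{r-1},\ldots,x_1$ successively, with $x_i\in\mathfrak a\cap W_i$, so that their classes are linearly independent. They generate $\mathfrak a$ and form part of a coordinate system. Theorem~\ref{thm_general} now gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The first assertion is the case $L=\{P\}$ of Theorem~\ref{thm_main}. It gives $\eps_1(f)\leq\alpha_1/n$. The spectrum is symmetric about $n/2$, and $\alpha_1$ has multiplicity one. So if $\mu\geq2$, then $\alpha_1<n/2$. In that case $\eps_1(f)<\frac12$, hence $\eps_1(f)=\alpha_2-\alpha_1$. This gives the bound for $\alpha_2$, and the case $r=1$ gives the bound for $\ta_P(f|_H)$.
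\end{proof}

\section{Spectral gaps and polar quotients}

Suppose that $f$ has an isolated singularity at $P$, and choose general coordinates. After shrinking $X$, the set $I=\{1\}$ is admissible. Put $H=(x_1=0)$, $\alpha=\ta_P(f)$, and $\alpha'=\ta_P(f|_H)$. A \emph{polar line} will mean a line $z=a+bs$ contained in the polar locus of some $Z_I(z,s;\varphi)$. Every pole with $\re s>-1$ lies on such a line. By Proposition~\ref{prop_tubes}i) and ii), each polar line satisfies
\begin{equation}\label{eq_lines}
a-b\geq\alpha',\qquad a\geq\alpha,\qquad b\geq0.
\end{equation}

We use the following case of Maisonobe's theorem on the slopes of Bernstein--Sato ideals \cite{Mai}. Let $W\subseteq T^*X\times\C^2$ be the closure of
$$\Big\{\Big(x,\ \lambda\frac{df}{f}+s\frac{dx_1}{x_1},\ \lambda,\ s\Big)\ \Big|\ x_1f(x)\neq0\Big\}.$$
Near $P$ there is a functional equation
$$B(\lambda,s)f^\lambda x_1^s\in\cD_X[\lambda,s]\,f^{\lambda+1}x_1^{s+1},$$
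in which $B$ is a product of affine-linear forms. It can be chosen so that the kernel of the linear part of each factor lies in the projection of $W\cap(x_1f=0)$ to $\C^2$.

\begin{prop}\label{prop_slopes}
If $z=a+bs$ is a polar line with $a<\alpha+1$, then $b=\frac{1}{\vartheta+1}$ for a polar quotient $\vartheta$ of $f$.
\end{prop}

\begin{proof}
Some power $x_1^k$ lies in $J_I\subseteq\cA_I^{\alpha+1}$. Hence there are no poles with $\re z<\alpha+1$ and $\re s>k$. This shows that $b>0$.

Away from $P$, the divisor of $x_1f$ has simple normal crossings, so test forms supported there produce no polar lines. Near $P$, iterating the functional equation shows that every polar line is parallel to a component of $B(-z,s)=0$. Thus $(-b,1)$ lies in the projection of $W\cap(x_1f=0)$.

By curve selection, there is a holomorphic arc $\big(x(\tau),\lambda(\tau),s(\tau)\big)$ with $\lambda(0)=-b$ and $s(0)=1$, along which $x_1f$ vanishes exactly at $\tau=0$ and the covector $\lambda\,df/f+s\,dx_1/x_1$ is bounded. Pairing this covector with $x'(\tau)$ and taking the residue gives $\ord(x_1)=b\ord(f)$. Both orders are therefore positive. Looking at the components of the covector, we get
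\begin{equation}\label{eq_arc}
\ord(\partial_1f)=\ord(f)-\ord(x_1),\qquad \ord(\partial_kf)\geq\ord(f)\quad\text{for }k\geq2.
\end{equation}
In particular, $J_I$ vanishes at $x(0)$, so $x(0)=P$. It follows that $\ord(\partial_1f)>0$ and $b<1$.

Write $1/b=N/m$, with integers $N>m\geq2$. On the cover $u^m=x_1$, consider the family
$$G_c=f(u^m,x_2,\ldots,x_n)+cu^N.$$
The Milnor number of $G_c$ at $Q$ is the intersection number of the pulled-back polar curve with
$$\partial_uG_c=mu^{m-1}\partial_1f+cNu^{N-1}.$$
Suppose that $1/b-1$ is not a polar quotient. Then the two terms on the right have different orders on every branch. Hence the Milnor number is finite and independent of $c\neq0$. By the L\^e--Saito criterion (\cite{LS}; see also \cite{Gr}), we must have
\begin{equation}\label{eq_LS}
\ord(\partial_cG)>\min\{\ord(\partial_uG),\ord(\partial_2G),\ldots,\ord(\partial_nG)\}
\end{equation}
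along every arc through a point $(Q,c_0)$ with $c_0\neq0$, provided that $u$ does not vanish identically on it.

Lift our arc to the cover after a reparametrization. Then $\ord(u^N)=\ord(f)$. By (\ref{eq_arc}), the function $c(\tau)=-\frac mNu^{m-N}\partial_1f$ is holomorphic and nonzero at $\tau=0$. With this choice, $\partial_uG$ vanishes identically along the arc. Also $\ord(\partial_kG)\geq\ord(u^N)=\ord(\partial_cG)$ for $k\geq2$. This contradicts (\ref{eq_LS}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_polar}]
For i), put $\gamma=\alpha+\frac{1}{\theta_P(f)+1}$. Suppose that $\frm_P\not\subseteq\tV^\gamma(f)$. Then the general coordinate $x_1$ is not in $\tV^\gamma(f)$. By Theorem~\ref{thm_DLY}ii), some $Z_I(z,1;\varphi)$ has a pole smaller than $\gamma$. Hence there is a polar line with $a+b<\gamma$.

By (\ref{eq_lines}), we have $\alpha\leq a<\alpha+1$. Proposition~\ref{prop_slopes} then gives $b\geq\frac{1}{\theta_P(f)+1}$, a contradiction. Therefore $\frm_P\subseteq\tV^\gamma(f)$, and (V3) gives $\alpha_2\geq\gamma$. Since $\theta_P(f)\geq1$, this proves i).

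For ii), Theorem~\ref{thm_DLY}i) provides a polar line $z=\alpha+bs$. By Proposition~\ref{prop_slopes}, we have $b=\frac{1}{\vartheta_0+1}$ for a polar quotient $\vartheta_0$. By (\ref{eq_lines}), we have $\alpha\geq\alpha'+b$.

We next show that $b\geq\eps:=\eps_1(f)$. Since $H$ is general, \cite[Theorem~1.5]{DM} gives $\alpha'\geq\alpha-1/{\rm mult}_P(f)\geq\alpha-\frac12$. Hence $J_f\subseteq\cA_I^{\alpha+\eps}$ by Proposition~\ref{prop_tubes}iv). By (V3), we have $x_1\in\tV^{\alpha+\eps}(f)$, so Proposition~\ref{prop_tubes}iii) gives $x_1\in\cA_I^{\alpha+\eps}$. It follows that
$$Z_I(z,s;\varphi)=Z_I(z,s-1;x_1\bar x_1\varphi)$$
is holomorphic for $\re z<\alpha+\eps$ and $\re s>1$. This forces $b\geq\eps$.

Thus $\vartheta_0$ satisfies the condition in ii). The largest polar quotient $\vartheta$ satisfying it has $\frac{1}{\vartheta+1}\leq b\leq\alpha-\alpha'$. Finally, by semicontinuity, $\alpha'$ is the largest minimal exponent of a restriction of $f$ to a smooth hypersurface through $P$ (see \cite[Section~6]{DM}). The inequality therefore holds for all such hypersurfaces.
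\end{proof}

\begin{eg}
Let $f=x^d+x^2y^{d-2}+y^M$, with $M>d\geq5$. Its polar quotients are $d-1$ and $M-1$, so the correction term in (\ref{eq_DM}) is $1/M$. The function is Newton nondegenerate, and its spectral numbers below $1$ are the values below $1$ of
$$\min\Big\{\frac{i+j}{d},\ \frac{i(M-d+2)+2j}{2M}\Big\},\qquad i,j\geq1.$$
Thus $\alpha_1=2/d$, and the drop for a general line is $1/d$.

If $d\geq6$, then $\alpha_2=3/d$, and Theorem~\ref{thm_main} is an equality for a general line. If $d=5$, then $\alpha_2=\frac12+\frac1{2M}$, so $\frac1M<\eps_1(f)<\frac15$. In this case Theorem~\ref{thm_polar}ii) selects $\vartheta=4$, and again gives the exact drop.
\end{eg}

\begin{eg}\label{eg_wh}
Let $f$ have an isolated singularity and be weighted homogeneous of degree $1$, with weights $w_i\in(0,\frac12]$. Then $\ta_0(f)=\sum_iw_i$ and $x_i\in\tV^{\ta_0(f)+w_i}(f)$; see \cite{Sa}. Hence Theorem~\ref{thm_general}, with $r=n$ and $\eps_i=w_i$, is an equality.

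For $f=x^2y+y^M$ with $M>3$, it gives the exact value $\frac12+\frac1{2M}$. Iterating (\ref{eq_DM}) gives only $\frac13+\frac1M$. The same function shows that Theorem~\ref{thm_main} can be strict: here $\eps_1(f)=\frac1M$, while the drop for a general line is $\frac16+\frac1{2M}$.
\end{eg}

\end{document}
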